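\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds for splitting point sets into parts with no $3$ on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an infinite set $A\subseteq\mb{R}^2$ in which any $n$ points include at least $2n/3$ with no three collinear, although $A$ is not a finite union of sets with no three collinear points. The constant $2/3$ is best possible. We also show that when $2/3$ is replaced by any smaller positive constant, a set of $k$ points may need $\Omega(\log k)$ parts. This order is optimal, and it answers a question of Putterman, Sawhney, and Valiant.
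\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{thm:main}
Some infinite set $A\subseteq\mb{R}^2$ satisfies both of the following.
\begin{itemize}
\item Every finite $P\subseteq A$ contains at least $2|P|/3$ points of which no three are collinear.
\item Every coloring of $A$ with finitely many colors has three collinear points of the same color.
\end{itemize}
\end{theorem}

The constant is best possible, since the second item forces a collinear triple, which may be taken as $P$. Erd\H{o}s, Ne\v{s}et\v{r}il, and R\"odl \cite{Er} asked whether such a set exists with any positive constant in place of $2/3$. Putterman, Sawhney, and Valiant \cite{PSV} constructed one with constant $1/2$. They also record R\"odl's observation that an example can be obtained by projection from a theorem of Reiher, R\"odl, and Sales \cite[Theorem~1.7]{RRS}; that route gives every constant below $2/3$. Both arguments prove the first item for arbitrary nonnegative weights on the points. No such argument can reach $2/3$, where the weighted statement forces $2$-colorability (see \cite[Theorem~2.1]{BINT}).

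Putterman, Sawhney, and Valiant also ask how many colors a set of $k$ points may need if it satisfies the first item with constant $1/2$. They obtain the lower bound $\Omega(\log k/\log\log k)$ and note that greedy coloring gives $O(\log k)$. Their example encodes the triangles of a complete graph, so OpenAI's bound $R_r(K_3)\ge r^{r/3-o(r)}$ (see \cite{Stei}) shows that it cannot give more. Our second result shows that the greedy bound is the truth, for every constant below $2/3$.

\begin{theorem}\label{thm:log}
There is an absolute constant $c>0$ such that, for all $0<\mu<2/3$ and $k\ge2$, some set $A\subseteq\mb{R}^2$ of $k$ points satisfies both of the following.
\begin{itemize}
\item Every $P\subseteq A$ contains at least $\mu|P|$ points of which no three are collinear.
\item Every coloring of $A$ with fewer than $c(2/3-\mu)^2\log k$ colors has three collinear points of the same color.
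\end{itemize}
\end{theorem}

We do not determine the order of growth at $\mu=2/3$ itself.

For background on problems of this kind, see \cite{NRS,RRS}. The work closest to Theorem~\ref{thm:main} is that of Bitonti, Illingworth, Noohi, and Tan \cite{BINT}, which treats the endpoint for abstract hypergraphs. We take from it the idea of starting with edge-disjoint graphs of small independence number whose union has large girth. In our setting these graphs must be matchings and must be realized geometrically, and Claim~\ref{cl:block} is a suitable substitute. Its proof samples a grid and applies the Kleitman--Winston algorithm \cite{KW}, in the spirit of \cite{BS,To}. The proof of Theorem~\ref{thm:log} is independent. It borrows Behrend's use of spheres \cite{Be}, the duality proof of the dense model theorem \cite{Go,RTTV}, Maurey's sampling argument, a ternary analogue of the Borsuk graph, and the usual coloring argument for arc graphs \cite{HE}.

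\subsection{Comment on use of AI}
This paper, including its proofs, was produced by an AI model. Only an excerpt of \cite{BINT} was available during the writing, so the overlap with the purely combinatorial part of Section~\ref{sec:main} may be larger than indicated above. No novelty is claimed for the analogue of Theorem~\ref{thm:main} for abstract hypergraphs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A \emph{configuration} is a finite set of nonzero, pairwise nonparallel vectors in a real vector space. Three of its vectors are \emph{collinear} if they are linearly dependent. Apply a linear map to $\mb{R}^3$ with independent Gaussian entries, followed by $(x,y,z)\mapsto(x/z,y/z)$. Almost surely the result is a planar set with exactly the same collinear triples. This also works for countably many configurations placed in independent subspaces, and then each collinear triple lies within one of them.

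We identify a hypergraph $H$ with its edge set. We write $\chi(H)$ for the least number of colors in a vertex coloring with no monochromatic edge; for a configuration, the edges are the collinear triples. A \emph{cover} is a set of vertices meeting every edge, and $\tau(H)$ is the least size of a cover. A hypergraph is \emph{$\tau$-critical} if deleting any edge lowers $\tau$. We use the following extension of a theorem of Gallai.

\begin{theorem}[see Stehl\'ik \cite{Steh}]\label{thm:gallai}
A connected $\tau$-critical hypergraph $F$ has at least $2\tau(F)-1$ edges.
\end{theorem}

Fix $r\ge1$. It suffices to find a configuration with $\chi>r$ that satisfies the first item of Theorem~\ref{thm:main}. Call two points of $\mb{Z}^d$ an \emph{$i$-pair} if they differ in coordinate $i$ and in no other.

\begin{claim}\label{cl:block}
There is an integer $D$ such that, with $d=rD$, for every $g$ some finite nonempty $N\subseteq\mb{Z}^d$ has the following properties.
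\begin{enumerate}
\item[(a)] No axis-parallel line contains three points of $N$.
\item[(b)] The graph on $N$ formed by all $i$-pairs, $i\in[d]$, has no cycle of length at most $g$.
\item[(c)] If $I\subseteq[d]$ has size $D$, then every subset of $N$ of size at least $|N|/r$ contains an $i$-pair for some $i\in I$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\delta=1/(7r)$, $\kappa=D^{-2/3}$, and $\beta=2/(\delta\kappa D)$. Take $D\ge2$ so large that $d\kappa^2\le1/2$, $\beta\le\delta$, and $\beta\log(e/\beta)\le\delta/6$. Let $R$ contain each point of $[L]^d$ independently with probability $\kappa/L$, where $L\to\infty$, and put $\lambda=\E|R|=\kappa L^{d-1}$.

Fix $I$, and consider the graph on $[L]^d$ formed by the $i$-pairs with $i\in I$. By Cauchy--Schwarz on the lines in each direction, any set of at least $\delta L^d$ points induces average degree at least $D(\delta L-1)\ge D\delta L/2$. Given an independent set $J$, start with $W=[L]^d$ and $T=\emptyset$. While $|W|\ge\delta L^d$, take the lexicographically first vertex of maximum degree in the graph induced on $W$. If it is not in $J$, delete it from $W$. Otherwise move it to $T$ and delete its neighbors from $W$. At the end,
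\[
T\subseteq J\subseteq T\cup W,\qquad |T|\le \frac{2L^d}{D\delta L}=\beta\lambda,\qquad |W|<\delta L^d,
\]
and $W=W(T)$ is determined by $T$ and disjoint from it. By Chernoff's bound, the probability that some such $T$ has $T\subseteq R$ and $|W(T)\cap R|\ge2\delta\lambda$ is at most
\[
\sum_{j\le\beta\lambda}\frac{\lambda^j}{j!}\,e^{-\delta\lambda/3}\le(e/\beta)^{\beta\lambda}e^{-\delta\lambda/3}=o(1).
\]
So with probability $1-o(1)$, for every $I$, all independent subsets of $R$ have size at most $3\delta\lambda<\lambda/(2r)$.

The expected number of triples of $R$ on axis-parallel lines is at most $d\kappa^2\lambda/6\le\lambda/12$. A cycle that is not contained in such a line uses at least two directions, and its last step in each direction is determined by the earlier steps. Hence $[L]^d$ has at most $L^dd^\ell L^{\ell-2}$ such cycles of length $\ell$, and the expected number in $R$ with $\ell\le g$ is $O(\lambda/L)$. With probability at least $1/2$, there are at most $\lambda/4$ triples and cycles of these kinds in total, and $|R|\ge3\lambda/4$. Deleting a point from each leaves a set $N$ with $|N|\ge\lambda/2$, which satisfies (a)--(c).
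\end{proof}

Take $N$ from Claim~\ref{cl:block} with $g=2^dd^2$. We define a hypergraph $H$ whose vertices are the words of lengths $1,\dots,d+1$ over the alphabet $N$. Write $s|_i$ for the prefix of $s$ of length $i$. Each word $s$ with $0\le|s|\le d$ determines a \emph{block} $B_s=\{sx:x\in N\}$. The edges of $H$ are the triples
\[
\{s|_i,\ sx,\ sy\},\qquad 1\le i\le|s|\le d,\quad \{x,y\}\text{ an $i$-pair in }N.
\]
We call $s|_i$ the \emph{apex} of this edge and $\{sx,sy\}$ its \emph{base}. An edge is determined by its base.

\begin{claim}\label{cl:realize}
$H$ is the hypergraph of collinear triples of a configuration.
\end{claim}

\begin{proof}
Take linearly independent vectors $b_{s,i}$, for $|s|\le d$ and $0\le i\le d$, and algebraically independent reals $\theta_{s,i,j}$. Define recursively
\[
p_{sx}=b_{s,0}+\sum_{i=1}^d\theta_{s,i,x_i}u_{s,i},\qquad
u_{s,i}=\begin{cases}p_{s|_i}&\text{if }i\le|s|,\\ b_{s,i}&\text{if }i>|s|.\end{cases}
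\]
The vector $p_w$ involves $b_{s,i}$ or $\theta_{s,i,j}$ only when $s$ is a proper prefix of $w$. Each of $u_{s,1},\dots,u_{s,d}$ involves a basis vector absent from the earlier ones, so they are linearly independent. Also
\begin{equation}\label{eq:diff}
p_{sx}-p_{sy}=\sum_{i=1}^d(\theta_{s,i,x_i}-\theta_{s,i,y_i})u_{s,i},
\end{equation}
so every edge of $H$ gives a dependent triple.

Conversely, consider a linear relation with nonzero coefficients among the vectors of at most three distinct words. Let $sx$ be a longest of these words. Looking at $b_{s,0}$, we see that the coefficients of the words in $B_s$ sum to zero. So the relation includes a second word $sy$. Since \eqref{eq:diff} is nonzero, it also includes a third word $w$. In particular, our vectors form a configuration.

Suppose that $w=sz\in B_s$. For each $i$, the entries $x_i,y_i,z_i$ are then all equal or all distinct. In the latter case the ratio $(\theta_{s,i,x_i}-\theta_{s,i,z_i})/(\theta_{s,i,y_i}-\theta_{s,i,z_i})$ is determined by the relation. By algebraic independence this case occurs for only one $i$, contradicting (a).

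Thus $w\notin B_s$, and $p_w$ is parallel to \eqref{eq:diff}. The vectors $p_w,u_{s,1},\dots,u_{s,d}$ are defined over the field generated by the $\theta_{s',i,j}$ with $s'\ne s$. The ratio of two nonzero coefficients in \eqref{eq:diff} would therefore lie in this field, which is impossible. So $\{x,y\}$ is an $i$-pair for some $i$, and $p_w$ is parallel to $u_{s,i}$. As $p_w$ does not involve $b_{s,i}$, we have $i\le|s|$ and $w=s|_i$.
\end{proof}

\begin{claim}\label{cl:forest}
If $F\subseteq H$ is $\tau$-critical, then the bases of its edges form a forest.
\end{claim}

\begin{proof}
Fix a block $B=B_s$, and let $F_B$ consist of the edges of $F$ with base in $B$. By (b), it suffices to show that $|F_B|\le2^dd^2$. Put $\tau=\tau(F)$ and $F_0=F\setminus F_B$. The set $S$ of nonempty prefixes of $s$ covers $F_B$, so $\tau(F_0)\ge\tau-d$. For each $e\in F_B$, choose a cover $C_e$ of $F\setminus\{e\}$ of size $\tau-1$. It is necessarily disjoint from $e$. Fix $S'\subseteq S$ and let $F'=\{e\in F_B:C_e\cap S=S'\}$. We will show that $|F'|\le d^2$, and we may assume $F'\ne\emptyset$.

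For $w\in B$, let $R_w$ be the set of words with prefix $w$, including $w$ itself. Let $R_*$ consist of the remaining vertices outside $S$. Every edge of $F_0$ lies in $S\cup R_w$ for some $w\in B\cup\{*\}$. Call a subset of $R_w$ \emph{adequate} if its union with $S'$ meets all edges of $F_0$ inside $S\cup R_w$. For example, $C_e\cap R_w$ is adequate for each $e\in F'$. Let $t_w$ be the least size of an adequate subset of $R_w$. Then
\[
|S'|+\sum_{w\in B\cup\{*\}}t_w\ge\tau(F_0)\ge\tau-d.
\]
Call $w\in B$ \emph{costly} if it lies in no adequate subset of $R_w$ of size $t_w$. For $e\in F'$, the inequality above shows that $C_e$ contains at most $d-1$ costly vertices. Moreover, each base vertex $w$ of $e$ is costly. Otherwise we could replace $C_e\cap R_w$ by an adequate set of size $t_w$ containing $w$. Since edges of $F_B$ can meet $R_w$ only in $w$, this would give a cover of $F$ of size at most $\tau-1$.

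The bases of $F'$ therefore form a simple graph in which, for each edge, some set of at most $d-1$ vertices misses that edge and meets all the others. Such a graph has maximum degree at most $d$, and hence at most $1+(d-1)d\le d^2$ edges.
\end{proof}

We can now verify the two required properties. For the first, let $P$ be a set of vertices of $H$. We need a cover of $H[P]$ of size at most $|P|/3$. Delete edges from $H[P]$ for as long as this leaves $\tau$ unchanged. The components of what remains are $\tau$-critical, so it suffices to show that every nonempty connected $\tau$-critical $F\subseteq H$ spans at least $3\tau(F)$ vertices.

Let $U$ be the set of apexes of $F$, and let $W$ be the union of its bases. By Claim~\ref{cl:forest} the bases form a forest, say with $t$ trees, so $|W|=|F|+t$. Each tree lies in one block; its \emph{level} is the length of its words. For $u\in U\cap W$, choose a tree $Q(u)$ of least level among those whose words have $u$ as a proper prefix. One exists because $u$ is an apex.

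The map $Q$ is injective. Indeed, if $Q(u)=Q(u')$ with $u\neq u'$, we may assume that $u$ is a proper prefix of $u'$. The tree containing $u'$ is then a candidate for $Q(u)$ of smaller level than $Q(u')$, a contradiction. Also, $Q(u)$ has greater level than the tree containing $u$, so $Q$ misses the trees of least level. Hence $|U\cap W|\le t-1$. Since $U$ covers $F$, Theorem~\ref{thm:gallai} gives
\[
|U\cup W|\ge|U|+|F|+1\ge\tau(F)+(2\tau(F)-1)+1=3\tau(F).
\]

For the second property, color the vertices of $H$ with $r$ colors. Build a word $w$ of length $d+1$ one letter at a time, so that each nonempty prefix has a most frequent color of its block. Since $d=rD$, some $D+1$ of these prefixes have the same color. Let $j$ be the largest of their lengths, let $I$ be the set of the other $D$ lengths, and put $s=w|_{j-1}$. At least $|N|/r$ words of $B_s$ have this color. By (c), these include $sx$ and $sy$ for some $i$-pair $\{x,y\}$ with $i\in I$. The edge $\{s|_i,sx,sy\}$ is monochromatic, so $\chi(H)>r$. Together with Claim~\ref{cl:realize}, this proves Theorem~\ref{thm:main}.\qed

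\section{Proof of Theorem~\ref{thm:log}}

We first develop a random lift that removes unwanted collinear triples at polynomial cost. We then apply it twice, with a point--line duality in between. Notation is reset in this section, and all implied constants are absolute.

\subsection{A random lift}\label{sec:lift}
Let $n\ge2$, and let $V\subseteq\mb{Z}^3$ be a configuration of \emph{height} at most $n$, meaning that all entries lie in $[-n,n]$. Suppose that each $v\in V$ carries a nonempty set $S_v$ of at most three \emph{symbols}. A collinear triple is \emph{good} if its three symbol sets are pairwise disjoint. Let $H$ be a set of good triples with $\chi(H)>r\ge1$.

Put $d=4500$ and $M=(36n^3)^d$, choose a prime $18n^3M<p\le36n^3M$, and set
\[
G=\mb{F}_p^d,\qquad q=p^{500},\qquad m=p^{210},\qquad \eta=p^{-50}.
\]
Then $p=n^{O(1)}$, and each of $r$, $|H|$, $|V|^3$, and $\log(4|G|)$ is at most $p$. Identify the symbols with distinct elements of $\mb{F}_q$. Identify $G$, as an $\mb{F}_p$-vector space, with the polynomials of degree at most $8$ over $\mb{F}_q$. Let $\pi_v:G\to G_v=\mb{F}_q^{S_v}$ be evaluation on $S_v$. By interpolation,
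\begin{equation}\label{eq:onto}
(\pi_u,\pi_v,\pi_w):G\to G_u\times G_v\times G_w\text{ is onto for every good triple }\{u,v,w\}.
\end{equation}

For every collinear triple $e$, fix a relation $\sum_{v\in e}a_vv=0$ with nonzero integers $|a_v|\le2n^2$; suitable $2\times2$ minors provide one. A \emph{solution} of $e$ is a triple $(x_v)_{v\in e}$ in $G$ with $\sum a_vx_v=0$. Write $\Lambda_e(f_v:v\in e)$ for the average of $\prod_{v\in e}f_v(x_v)$ over all $p^{2d}$ solutions. We regard the integer box $\mathcal B=\{-3nM,\dots,3nM\}^d$ as a subset of $G$. By the choice of $p$, solutions in $\mathcal B$ satisfy their equation over $\mb{Z}$.

\begin{claim}\label{cl:sphere}
There are sets $\Omega_v\subseteq\mathcal B$, each contained in a Euclidean sphere, such that
\[
\sum_{e\in H}\sum_{c=1}^r\Lambda_e(g_{v,c}:v\in e)\ge p^{-20}
\]
whenever the functions $g_{v,c}\ge0$ satisfy $\sum_cg_{v,c}=1_{\Omega_v}$ for every $v$.
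\end{claim}

\begin{proof}
Among the $d\times3$ matrices $\omega$ with entries in $[M]$, choose a family of at least $M^{3d}/(dM^2)^6$ with the same Gram matrix $\omega^{\mathsf T}\omega$. Let $\Omega_v$ consist of the vectors $\omega v$ with $\omega$ in this family. These all have the same length.

Give each pair $(v,x)$ with $x\in\Omega_v$ the color $c$ with probability $g_{v,c}(x)$, independently. Each $\omega$ in the family then colors $V$ through $v\mapsto(v,\omega v)$, and so yields a monochromatic solution of some $e\in H$. A given solution of a given $e$ confines each row of $\omega$ to a line, so it arises from at most $M^d$ matrices. Taking expectations, the sum in the claim is at least $(M/p)^{2d}(dM^2)^{-6}\ge M^{-2}M^{-18}\ge p^{-20}$.
\end{proof}

For every $v$, choose $b_{v,1},\dots,b_{v,m}\in G_v$ uniformly, with all choices independent, and put
\[
\nu_v(x)=\frac{|G_v|}{m}\,\bigl|\{j:b_{v,j}=\pi_v(x)\}\bigr|.
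\]
This function has mean $1$ on $G$. For $w\in V$, let $Z_w$ be the set of all values $x_w$ in solutions of collinear triples $\{u,v,w\}$ with $S_u\cap S_v\ne\emptyset$ and $\nu_u(x_u)\nu_v(x_v)>0$. Below, $\E_x$ is the average over $G$, and Fourier coefficients are normalized as averages.

\begin{claim}\label{cl:model}
With positive probability, the following hold for every $v\in V$.
\begin{enumerate}
\item[(a)] $\E_x\nu_v1_{Z_v}\le p^{-77}$.
\item[(b)] $|\widehat{\nu_v}(\xi)|\le\eta$ for all $\xi\ne0$.
\item[(c)] For every partition $\Omega_v=\Omega_{v,1}\cup\dots\cup\Omega_{v,r}$, there are $g_{v,c}\ge0$ with $\sum_cg_{v,c}=1_{\Omega_v}$ such that all Fourier coefficients of each $\nu_v1_{\Omega_{v,c}}-g_{v,c}$ have modulus at most $2\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
For fixed $u,v$ in the definition of $Z_w$, the polynomial $x_w$ has at most $m^2$ possible values at a common symbol of $u$ and $v$. So $Z_w$ has density at most $|V|^2m^2/q\le p^{-79}$. It is independent of $\nu_w$, so by Markov's inequality and a union bound, (a) fails with probability at most $1/p$.

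For a fixed $\Psi:G\to[-1,1]$, the quantity $\E_x\nu_v\Psi$ is an average of $m$ independent variables in $[-1,1]$ with mean $\E_x\Psi$. Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\mb{P}\bigl(|\E_x(\nu_v-1)\Psi|>\eta/4\bigr)\le2\exp(-m\eta^2/32)=2\exp(-p^{110}/32).
\end{equation}
Let $\mathcal F$ consist of the real and imaginary parts of the characters of $G$ and their negatives, and let $\mathcal C$ be its convex hull. Every $\phi\in\mathcal C$ is uniformly within $\eta/4$ of an average of $p^{102}$ members of $\mathcal F$. Indeed, sampling these from a convex combination representing $\phi$ fails with probability at most $2|G|\exp(-p^2/32)<1$. There are at most $\exp(p^{104})$ tuples $(\phi_1,\dots,\phi_r)$ of such averages. Apply \eqref{eq:hoeff} to the functions $1_{\Omega_v}\max_c\phi_c$ for these tuples, and to the members of $\mathcal F$. With probability at least $1/2$ we obtain, for every $v$, both (b) and
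\begin{equation}\label{eq:max}
\E_x(\nu_v-1)1_{\Omega_v}\max_c\phi_c\le\eta\qquad\text{for all }\phi_1,\dots,\phi_r\in\mathcal C.
\end{equation}

To deduce (c), consider $\sum_c\E_x(\nu_v1_{\Omega_{v,c}}-g_{v,c})\phi_c$. For given $(\phi_c)\in\mathcal C^r$, this is at most $\eta$ by \eqref{eq:max} if $(g_{v,c})$ puts all its mass at each $x\in\Omega_v$ on a color maximizing $\phi_c(x)$. By the minimax theorem, a single choice of $(g_{v,c})$ makes it at most $\eta$ for all $(\phi_c)\in\mathcal C^r$. Now take one $\phi_c$ in $\mathcal F$ and the others zero.
\end{proof}

\begin{claim}\label{cl:count}
Let $e\in H$. For $v\in e$, let $\rho_v\ge0$ be a function of $\pi_v(x)$ with mean $1$ whose nontrivial Fourier coefficients have modulus at most $\eta$, and let $|f_v|\le\rho_v$. If $\|\widehat{f_v}\|_\infty\le\eta$ for some $v\in e$, then $|\Lambda_e(f_v:v\in e)|\le5\sqrt\eta$.
\end{claim}

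\begin{proof}
Index $e$ by $1,2,3$, with $\|\widehat{f_1}\|_\infty\le\eta$. Dilating the functions preserves the hypotheses, so we may assume that the equation is $x_1+x_2+x_3=0$. Then $\Lambda_e=\sum_\xi\widehat{f_1}(\xi)\widehat{f_2}(\xi)\widehat{f_3}(\xi)$. By \eqref{eq:onto} we may write $G=G_0\times G_1\times G_2\times G_3$, with $\pi_i$ the projection to $G_i$, and correspondingly $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)$.

Fix $i\in\{1,2,3\}$ and write $f_i=\rho_ih_i$ with $|h_i|\le1$. Let $\zeta$ denote the components of $\xi$ other than $\xi_i$. Let $h_{i,\zeta}:G_i\to\mb{C}$ be the Fourier coefficient of $h_i$ at $\zeta$ in the other three factors. Then $\widehat{f_i}(\xi)$ is the inner product in $L^2(G_i,\rho_i)$ of $h_{i,\zeta}$ with the character $\xi_i$. Let $F_i=F_i(\zeta)$ be the norm of $h_{i,\zeta}$ in this space. We have $|\widehat{f_i}|\le F_i$, and $\sum_\zeta F_i^2\le1$ by Parseval. As $F_i$ does not depend on $\xi_i$, Cauchy--Schwarz gives
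\begin{equation}\label{eq:LW}
\sum_\xi F_1F_2F_3\le\sum_{\xi_0}\Bigl(\sum_{\xi_2,\xi_3}F_1^2\Bigr)^{1/2}\Bigl(\sum_{\xi_1,\xi_3}F_2^2\Bigr)^{1/2}\Bigl(\sum_{\xi_1,\xi_2}F_3^2\Bigr)^{1/2}\le1.
\end{equation}

Let $E_i=\{\xi:|\widehat{f_i}(\xi)|^2>2\eta F_i^2\}$. Fix $\zeta$, suppose that $t$ values of $\xi_i$ give members of $E_i$, and let $\Sigma$ be the sum of $|\widehat{f_i}|^2$ over them. The Gram matrix of these $t$ characters in $L^2(G_i,\rho_i)$ has norm at most $1+\eta t$. Hence $\Sigma\le(1+\eta t)F_i^2\le F_i^2+\Sigma/2$. Summing over $\zeta$ gives $\sum_{E_i}|\widehat{f_i}|^2\le2$.

The frequencies in $E_2\cap E_3$ therefore contribute at most $2\eta$ to $|\Lambda_e|$. By \eqref{eq:LW}, the others contribute at most $2\sqrt{2\eta}$.
\end{proof}

Fix weights $\nu_v$ as in Claim~\ref{cl:model}, and define the configuration
\[
Y=\{(v,x):v\in V,\ x\in\Omega_v,\ \nu_v(x)>0\}\subseteq\mb{Z}^{3+d}.
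\]
It has size $|Y|\le|V|m|G|/q\le p^{-289}|G|$. Let $e=\{u,v,w\}\in H$. In a uniform solution of $e$ with $x_w$ fixed, the pair $(\pi_u(x_u),\pi_v(x_v))$ is uniform by \eqref{eq:onto}. So $\nu_u(x_u)\nu_v(x_v)\nu_w(x_w)$ is the density of a probability measure $\mb{P}_e$ on the solutions, whose marginals have densities $\nu_u,\nu_v,\nu_w$. For every $r$-coloring of $Y$ we have
\begin{equation}\label{eq:key}
\sum_{e\in H}\mb{P}_e\bigl(\text{the vectors $(v,x_v)$, $v\in e$, lie in $Y$ and have the same color}\bigr)\ge p^{-21}.
\end{equation}
To see this, extend the coloring to partitions of the sets $\Omega_v$. The left side is $\sum_{e,c}\Lambda_e(\nu_v1_{\Omega_{v,c}}:v\in e)$. Replace the three functions in each term, one at a time, by the $g_{v,c}$ of Claim~\ref{cl:model}(c). Claim~\ref{cl:count}, applied with $\rho_v=(\nu_v+1)/2$ and all functions halved, bounds each change by $40\sqrt\eta$. The total change is at most $120r|H|\sqrt\eta\le120p^{-23}$, so \eqref{eq:key} follows from Claim~\ref{cl:sphere}.

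\subsection{Two uses of the lift}
The first use keeps only good triples.

\begin{claim}\label{cl:good}
In the setting of Section~\ref{sec:lift}, there is a configuration $Y'$ with $|Y'|\le n^{O(1)}$ and $\chi(Y')>r$, together with a map $Y'\to V$ that sends every collinear triple onto a good triple.
\end{claim}

\begin{proof}
Take $Y'=\{(v,x)\in Y:x\notin Z_v\}$ and the map $(v,x)\mapsto v$. By Claim~\ref{cl:model}(a), replacing $Y$ by $Y'$ lowers the left side of \eqref{eq:key} by at most $3|H|p^{-77}<p^{-21}$. Every $r$-coloring of $Y'$ thus has a monochromatic solution. This is a collinear triple, since its equation holds over $\mb{Z}$.

Now let $(u,x_u),(v,x_v),(w,x_w)$ be a collinear triple in $Y'$. We cannot have $u=v=w$, because a line meets a sphere in at most two points. Nor can exactly two of $u,v,w$ coincide, because distinct members of $V$ are nonparallel. So $\{u,v,w\}$ is a collinear triple and $(x_u,x_v,x_w)$ is a solution of it. If, say, $S_u\cap S_v\ne\emptyset$, then $x_w\in Z_w$, which was excluded.
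\end{proof}

The second use represents the edges of a hypergraph by points and its vertices by lines. A hypergraph is \emph{linear} if any two edges share at most one vertex. A \emph{homomorphism} is a map of vertices sending edges onto edges.

\begin{claim}\label{cl:dual}
Let $K$ be a $3$-uniform hypergraph on $n$ vertices with $\chi(K)>r\ge1$. There is a linear $3$-uniform hypergraph $T$ with $\chi(T)>r$ and a homomorphism to $K$, together with a configuration $(z_f)_{f\in T}$ in $\mb{Z}^3$ of height $n^{O(1)}$, such that three vectors $z_f$ are collinear exactly when their edges have a common vertex.
\end{claim}

\begin{proof}
Identify the vertices of $K$ with the vectors $(1,j,0)$, $j\in[n]$, give each its own symbol, and apply Section~\ref{sec:lift} with $H=K$. We suppress the zero coordinate. A solution of $e\in K$ is then the restriction to $e$ of a unique linear map $\omega:\mb{F}_p^2\to G$.

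If $y\in\mb{F}_p^2$ is not a multiple of any member of $e$, then $\omega(y)$ is uniform on $G$ under $\mb{P}_e$. Indeed, write $e=\{u,v,w\}$ and let $\ell$ be a nonzero linear form vanishing at $u$. For $x\in\ker\pi_v\cap\ker\pi_w$, adding $\ell(\cdot)x$ to $\omega$ preserves $\mb{P}_e$ and shifts $\omega(y)$ by $\ell(y)x$, where $\ell(y)\neq0$. By \eqref{eq:onto}, the three subspaces of this form span $G$.

Draw $s=p^{24}|Y|$ independent samples $(e,\omega)$, with $e$ uniform in $K$ and $\omega$ distributed as $\mb{P}_e$. Each sample gives a triple $\{(v,\omega(v)):v\in e\}$. For a fixed $r$-coloring of $Y$, this triple lies in $Y$ and is monochromatic with probability at least $p^{-22}$, by \eqref{eq:key}. By Chernoff's bound, every coloring has at least $p^2|Y|/2$ such samples, except with probability at most $r^{|Y|}\exp(-p^2|Y|/8)<1/2$.

Call a sample $(e,\omega)$ \emph{spoiled} if $\omega(y)=\omega'(y)$ for another sample $(e',\omega')$ and some $y$ that is not a multiple of any member of $e$. This has probability at most $p^2s/|G|\le p^{-263}$. By Markov's inequality we may also arrange that fewer than $|Y|$ samples are spoiled. Let $T$ consist of the triples inside $Y$ given by unspoiled samples. Then $\chi(T)>r$ and $|T|\le n^{O(1)}$, and $(v,x)\mapsto v$ is a homomorphism to $K$.

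Each $f\in T$ spans a plane $W_f\subseteq\mb{R}^{2+d}$. This plane is the graph of a rational linear map that has denominators less than $n$ and reduces modulo $p$ to the sampled map $\omega$. Distinct unspoiled samples have distinct maps, and so distinct planes. If two of the planes meet nontrivially, their maps agree at a primitive integer vector $y$. As neither sample is spoiled, $y$ is, modulo $p$, a nonzero multiple of a vertex $v$ of both underlying edges of $K$. The two triples then share the vertex $(v,\omega(v))$. Thus $T$ is linear, and the intersection of two planes is either zero or spanned by a common vertex of their edges.

Choose two vertices $y_f,y_f'$ in each $f\in T$. For a $3\times(2+d)$ matrix $\Pi$, put $z_f=\Pi y_f\times\Pi y'_f$. When nonzero, this is a normal vector of the plane $\Pi W_f$. Consider the following polynomials in the entries of $\Pi$: all $|z_f|^2$, all $|z_f\times z_g|^2$ with $f\ne g$, and all $\det(z_f,z_g,z_h)$ for distinct $f,g,h$ with no common vertex. We check that none vanishes identically. For the first two kinds, this holds because a generic $\Pi$ is injective on any given subspace of dimension at most $3$. For the third kind there are two cases.
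\begin{itemize}
\item Two of the planes meet, say $W_f\cap W_g=\mb{R}a$ with $a\ne0$. Then $a\notin W_h$. A generic $\Pi$ is injective on $W_f+W_g$ and on $\mb{R}a+W_h$. The three image planes then have zero intersection, so their normals are independent.
\item The pairwise intersections are zero. Choose $0\ne a\in W_f$ and $b\in W_g\setminus(\mb{R}a+W_h)$. In the quotient by $a-b$, the first two planes meet exactly in the span of the image of $a$, which is not in the third plane. Now argue as in the first case.
\end{itemize}
The product of all these polynomials has degree at most $8|T|^3$, so it is nonzero at some $\Pi$ with entries in $\{0,\dots,8|T|^3\}$. For this $\Pi$, the $z_f$ form a configuration of height $n^{O(1)}$, and only edges with a common vertex give collinear triples. Conversely, if three edges contain $y$, then their vectors are orthogonal to $\Pi y\ne0$ and so are collinear.
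\end{proof}

\subsection{Completing the proof}
Put $\eps=2/3-\mu$, let $r\ge1$, and set $\ell=\lceil20r/\eps^2\rceil$. Three words of $\mb{Z}_3^\ell$ form an edge of a hypergraph $K$ if they can be ordered as $w^0,w^1,w^2$ so that
\begin{equation}\label{eq:cyclic}
w^1_i=w^0_i+1\quad\text{and}\quad w^2_i=w^0_i+2
\end{equation}
for at least $(1-\eps)\ell$ coordinates $i$. Fix such an ordering for each edge.

We have $\chi(K)>3^r$. To see this, let $J\subseteq\mb{Z}_3^\ell$ have density at least $3^{-r}$, and let $X$ be the Hamming distance from a uniform word to $J$. By McDiarmid's inequality, each of the events $X\le\E X-\eps\ell/6$ and $X\ge\E X+\eps\ell/6$ has probability at most $\exp(-\eps^2\ell/18)<3^{-r}$. The first bound forces $\E X<\eps\ell/6$, and the second then gives $\mb{P}(X\ge\eps\ell/3)<1/3$. Hence for some word $w$, all three words $w+(j,\dots,j)$, $j\in\mb{Z}_3$, are within distance $\eps\ell/3$ of $J$. Their nearest points in $J$ form an edge.

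Apply Claim~\ref{cl:dual} to $K$, with $3^r$ colors, to obtain $T$ and $V=\{z_f:f\in T\}$. Each $f\in T$ inherits an ordering $(f_0,f_1,f_2)$ from its image in $K$. Give $z_f$ the symbols $(f_0,0)$, $(f_1,1)$, and $(f_2,2)$. Since $T$ is linear, a triple in $V$ is good exactly when its edges contain a common vertex in three different positions. Let $H$ be the set of all good triples.

We have $\chi(H)>r$. Otherwise, color the edges of $T$ with $r$ colors so that no good triple is monochromatic. For each vertex $y$ of $T$ and each color $c$, there is then a position $\sigma_y(c)\in\{0,1,2\}$ that $y$ occupies in no edge of color $c$. There are only $3^r$ possible functions $\sigma_y$, so the three vertices of some $f\in T$ have the same function $\sigma$. If $f$ has color $c$, its vertex in position $\sigma(c)$ gives a contradiction.

Claim~\ref{cl:good} now gives a configuration $Y'$ with $\chi(Y')>r$ and $|Y'|\le3^{O(\ell)}\le\exp(Cr/\eps^2)$, for an absolute constant $C$.

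For the first item of Theorem~\ref{thm:log}, choose $i\in[\ell]$ and $a\in\mb{Z}_3$ uniformly and independently. Keep $z_f$ if the image $(w^0,w^1,w^2)$ of $f$ satisfies \eqref{eq:cyclic} at $i$ and has $w_i^0\ne a$. Each $z_f$ is kept with probability at least $\frac23(1-\eps)\ge\mu$. Suppose that all of a good triple were kept, and let $b$ be the $i$th letter of the image of its common vertex. The three values of $w^0_i$ would be $b$, $b-1$, and $b-2$, one of which equals $a$. So no good triple is kept, and the preimage in $Y'$ of the kept set has no collinear triple. On average, this preimage contains at least $\mu|P|$ points of any given $P\subseteq Y'$.

For the second item, given $k$, take $r=\lfloor\eps^2\log k/C\rfloor$. If $r\ge1$, project $Y'$ to the plane and add generic points until there are $k$. This preserves the first item. If $r=0$, take any $k$ points with no three collinear. In both cases at least $r+1>\eps^2\log k/C$ colors are needed.\qed

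\end{document}
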